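# Status of the fourth fermion generation after LHC Run 2: Higgs production ratios and closed-form p-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test the Standard Model with a sequential fourth generation (SM4) against the three-generation model (SM3), using Higgs signal strengths from LHC Runs 1 and 2. Every Higgs branching fraction is left free, so that the test rests on the ratio of gluon fusion to weak-boson production. We show that heavy-fermion corrections cannot lower this ratio. This holds for arbitrary quark mixing, at first order in the squared Yukawa couplings and to all orders in them at large $N$. We also derive a sharp closed-form bound on the $p$-value of likelihood ratio tests between non-nested models. With independent Gaussian errors, the SM4 is excluded at more than $11\sigma$ for arbitrary Higgs decays, and at more than $15\sigma$ if its large-$N$ decay amplitudes are imposed. The strongest previous test gave $5.3\sigma$.

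## Method and inputs

The SM4 has one Higgs doublet and a fourth chiral generation $t',b',\ell_4,\nu_4$. We allow any unitary $4\times4$ quark mixing matrix $V$, take $\nu_4$ to be a Dirac particle, and require only that the new charged fermions be heavier than 100 GeV. The Higgs mass is 125 GeV. The decay $H\to\nu_4\bar\nu_4$ may have any width and may be visible or invisible.

Eberhardt, Lenz, Menzel, Nierste and Wiebusch [1] excluded this model at $3.1\sigma$ with a likelihood ratio test. Data taken later in 2012 raised the figure to $5.3\sigma$ [2], the highest that we know of from a dedicated test. Related analyses appeared in [3,4], and the model is now regarded as ruled out [5]. These analyses use calculated Higgs decay widths, whose corrections are of order one for quark masses of 600 GeV [6]. In addition, the $p$-values of [1,2] had to be simulated [7], because the two models are not nested.

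The signal strength for production mode $P$ and decay mode $D$ is

$$
\mu(P,D)=\frac{\sigma_P\,\mathcal B_D}{(\sigma_P\,\mathcal B_D)_{\rm SM3}} . \tag{1}
$$

We write $g_D$ for its value in gluon fusion (ggF) and $w_D$ for its value in vector boson fusion (VBF) or $WH$ production. Measured values carry a hat. The branching fraction cancels in

$$
r=g_D/w_D . \tag{2}
$$

Such ratios are a standard tool of the experiments [8], and the lack of an enhancement in weak-boson production was already used against the SM4 in [2–4].

The present analysis goes beyond [1,2] in four respects:

1. The main result needs no Higgs decay width.
2. The single theoretical input, $r\ge 8$, is derived without an upper cut on the fermion masses, in the two approximations named in the abstract.
3. The $p$-value is bounded analytically and uniformly over all SM4 parameters.
4. Run 2 data are included. They supply the gain in statistical power.

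We begin with the third point. Let the data vector $\hat\mu$ be Gaussian with known covariance, and measure lengths so that $\chi^2=|\hat\mu-\mu|^2$. Let $M_4$ and $M_3$ be the sets of predictions of the two models. The test statistic and its $p$-value are

$$
T=\inf_{\mu\in M_4}|\hat\mu-\mu|^2-\inf_{\mu\in M_3}|\hat\mu-\mu|^2,\qquad
p(t)=\sup_{\mu\in M_4}P_\mu(T\ge t). \tag{3}
$$

Because of the supremum, $p(t)$ is at least as large as the $p$-value simulated at the best-fit point.

*Bound on the $p$-value.* Suppose that $M_3$ lies in an affine subspace $A$ of dimension $k$, and that every point of $M_4$ has distance at least $d\ge0$ from $A$. The set $M_4$ is otherwise arbitrary. Then for $t>0$

$$
p(t)\le\sup_{\delta\ge d}P\big(\chi^2_k+2\delta\xi-\delta^2\ge t\big)\le P\big(\chi^2_{k+1}\ge t\big), \tag{4}
$$

where $\xi$ is a standard normal variable independent of $\chi_k^2$. For $k=0$ the first inequality reads

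$$
p(t)\le\Phi(-Z),\qquad Z=\inf_{\delta\ge d}\frac{t+\delta^2}{2\delta}\ge\sqrt t, \tag{5}
$$

with $\Phi$ the normal distribution function.

To prove this, fix $\mu\in M_4$ and write $\hat\mu=\mu+\epsilon$. Split $\epsilon=\epsilon_\parallel+\epsilon_\perp$ along and across $A$. Let $\delta e$, with $|e|=1$ and $\delta\geq d$, be the vector from $\mu$ to the nearest point of $A$. The first infimum in (3) is at most $|\epsilon|^2$. The second is at least the squared distance from $\hat\mu$ to $A$, which is $|\epsilon_\perp-\delta e|^2$. Hence

$$
T\le|\epsilon_\parallel|^2+2\delta\,e\cdot\epsilon-\delta^2 . \tag{6}
$$

Here $|\epsilon_\parallel|^2$ is a $\chi_k^2$ variable, and $\xi=e\cdot\epsilon$ is independent of it. This gives the first inequality in (4), and $2\delta\xi-\delta^2\le\xi^2$ gives the second. If $M_3=A$ and $M_4$ is a single point, (6) is an equality. The first bound therefore cannot be improved in terms of $k$, $d$ and $t$.

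For two simple hypotheses, (5) is due to Royall [9], and the underlying Gaussian law is familiar from the neutrino mass ordering [10]. Replacing the fitted null point by the true one is also the key step in [11]. We quote one-sided significances, which for a given $p$ are slightly smaller than the two-sided ones of [1].

The experimental inputs are:

- i) the ATLAS Run 2 signal strengths [12],
- ii) the CMS Run 2 signal strengths [13],
- iii) the combined ATLAS and CMS Run 1 signal strengths [8].

We take them from Tables II–IV of [14] and use every separate ggF, VBF and $WH$ entry for $D=\gamma\gamma,ZZ^*,WW^*,\tau\tau$. We omit $ZH$ and $t\bar tH$, which would need further theory input. Where an error is asymmetric we use the larger side. The entries are treated as independent and Gaussian, an assumption examined in the next section. Our data vector consists of the eight inverse-variance averages in Table I.

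**Table I.** Measured signal strengths and their weighted averages.

| | $\gamma\gamma$ | $ZZ^*$ | $WW^*$ | $\tau\tau$ |
|---|---|---|---|---|
| ggF, ATLAS | 1.04 ± 0.10 | 0.95 ± 0.11 | 1.14 ± 0.13 | 0.90 ± 0.29 |
| ggF, CMS | 1.08 ± 0.12 | 0.93 ± 0.14 | 0.90 ± 0.11 | 0.66 ± 0.21 |
| ggF, Run 1 | 1.10 ± 0.23 | 1.13 ± 0.34 | 0.84 ± 0.17 | 1.0 ± 0.6 |
| **average $\hat g_D$** | 1.061 ± 0.073 | 0.954 ± 0.084 | 0.969 ± 0.075 | 0.762 ± 0.164 |
| VBF, ATLAS | 1.36 ± 0.30 | 1.33 ± 0.52 | 1.13 ± 0.19 | 1.00 ± 0.21 |
| VBF, CMS | 1.00 ± 0.35 | 0.32 ± 0.48 | 0.73 ± 0.28 | 0.86 ± 0.17 |
| VBF, Run 1 | 1.3 ± 0.5 | 0.1 ± 1.1 | 1.2 ± 0.4 | 1.3 ± 0.4 |
| $WH$, ATLAS | 1.53 ± 0.56 | – | 2.26 ± 1.21 | – |
| $WH$, CMS | 1.43 ± 0.54 | 0.00 ± 1.55 | 2.41 ± 0.72 | 1.33 ± 0.61 |
| $WH$, Run 1 | 0.5 ± 1.3 | – | 1.6 ± 1.2 | −1.4 ± 1.4 |
| **average $\hat w_D$** | 1.265 ± 0.181 | 0.689 ± 0.328 | 1.108 ± 0.141 | 0.950 ± 0.122 |

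The theoretical task is to bound $r$ from below. In the normalisation of [14], the one-loop $Hgg$ amplitude of the SM3 is $0.636+0.071i$, of which the top quark supplies $0.688$. Each new quark adds at least $2/3$. The lowest-order ratio $r_0$ is thus at least $9.4$, or at least $8.6$ if the light quarks are dropped. QCD corrections nearly cancel in the ratio [15]. We reduce the smaller value to 8 to leave room for the remaining effects of a few per cent that do not grow with the fermion masses.

The corrections that do grow are governed by

$$
x_f=\frac{m_f^2}{16\pi^2v^2},\qquad Q=x_t+x_{t'}+x_{b'},\qquad X=6Q+2(x_{\ell_4}+x_{\nu_4}), \tag{7}
$$

with $v=246$ GeV. They follow from the low-energy theorem [16], with $m_H$ and the electroweak gauge couplings neglected inside the loops. Integrating out the heavy fermions in a Higgs background $\phi$ gives a kinetic term $\frac12K(\partial\phi)^2$, a $W$ mass proportional to $F(\phi)$, and a shift $\Delta(\phi)/12\pi^2$ of $1/g_s^2$. In the vacuum $F=v$. The couplings to light fermions, weak bosons and gluons are then

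$$
\kappa_f=\frac{F}{\phi\sqrt K},\qquad
\kappa_V=\kappa_f\frac{\partial\ln F}{\partial\ln\phi},\qquad
\kappa_g=-\kappa_f\frac{\partial\Delta}{\partial\ln\phi}, \tag{8}
$$

where $\kappa_g$ is in units of one heavy quark loop. The factor $\kappa_f$, which contains large corrections, drops out of $\kappa_g/\kappa_V$.

The fermion loops in the $W$ and Higgs self-energies give, at the renormalisation scale $\mu_R$,

$$
F^2=\phi^2-\frac1{4\pi^2}\sum_{u,d}N_u|V_{ud}|^2\int_0^1\!dz\;s\big(zm_u^2+(1-z)m_d^2\big),
$$
$$
K\phi^2=\phi^2-\frac1{8\pi^2}\sum_fN_f\Big[s(m_f^2)+\tfrac23m_f^2\Big]. \tag{9}
$$

Here $s(a)=a\ln(a/\mu_R^2)$, $N_f$ is the number of colours, and the sums include the leptons. All masses are proportional to $\phi$, so unitarity of $V$ gives

$$
\frac{\partial\ln F}{\partial\ln\phi}=1-X . \tag{10}
$$

The same holds for the $Z$ boson, up to terms of order $X\Delta\rho$ that we neglect.

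By dimensional analysis, the gluon term through two loops has the form

$$
\Delta=\sum_{q=t,t',b'}\ln\frac{\mu_R}{m_q(\mu_R)}+C\ln\frac{\mu_R}{\phi}+\text{const},
$$

where $C$ and the constant are of first order in the $x_f$. The renormalisation group fixes $C$. The Yukawa term in the two-loop QCD beta function [17] requires $d\Delta/d\ln\mu_R=3-6Q$. The one-loop running of the masses [17] is $d\ln m_u/d\ln\mu_R=3(x_u-\sum_d|V_{ud}|^2x_d)$, and likewise with $u\leftrightarrow d$. Therefore $C=-6Q+\sum_q d\ln m_q/d\ln\mu_R$, and

$$
-\frac{\partial\Delta}{\partial\ln\phi}=3+C=3(1-Y),\qquad
Y=Q+\sum_{u=t,t'}|V_{ub'}|^2(x_u+x_{b'}). \tag{11}
$$

As a check, the same steps in the SM3 give $-\partial\Delta/\partial\ln\phi=1-3x_t$ and $\kappa_f=1+\frac72x_t$. They reproduce the known results $\kappa_V=1-\frac52x_t$ and $\kappa_g=1+\frac12x_t$ [16,18]. The corrections for an unmixed heavy doublet were calculated in [18,19].

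Since $|V_{tb'}|^2+|V_{t'b'}|^2\le1$, we have $Y\le2Q\le X/3$. Dividing by the SM3 couplings gives, to first order,

$$
\frac r{r_0}=1+2(X-Y)-6x_t\;\ge\;1+8(x_{t'}+x_{b'})+4(x_{\ell_4}+x_{\nu_4}). \tag{12}
$$

The correction is positive for all masses and mixings. For quarks of 600 GeV it is at least 60%.

A correction of this size calls for a resummation. Give every doublet a multiplicity of order $N$ and hold $X$ fixed. At leading order in $1/N$ only single fermion loops survive, as in [20]. Then $Y=0$, and (9) and (10) hold to all orders in $X$, up to inverse powers of the cutoff. The function $s$ is convex, so the integral in (9) is at most $[s(m_u^2)+s(m_d^2)]/2$. Unitarity of $V$ then gives

$$
K\phi^2\le F^2\big(1-\tfrac23X\big). \tag{13}
$$

A Higgs boson of positive norm needs $K>0$, and hence $X<3/2$. With $X\geq 6x_t=0.019$ we obtain

$$
r=\frac{r_0}{u^2},\qquad u=\frac{1-X}{1-6x_t},\qquad -0.51<u\le1 . \tag{14}
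$$

Thus $r\ge r_0$ for every spectrum for which the large-$N$ model has a physical Higgs boson. Keeping the $1/N$ term (11) unexpanded does not spoil the bound on $\kappa_g/\kappa_V$, because $|1-X|\le1-X/3\le1-Y$ throughout $0\le X\le3/2$.

In each of these approximations the SM4 predictions satisfy

$$
w_D\le g_D/8\qquad\text{for every decay mode }D. \tag{15}
$$

## Results

If $a\cdot\mu\le0$ for all predictions of a model, while $a\cdot\hat\mu>0$, the Cauchy–Schwarz inequality gives

$$
\chi^2\ge\frac{(a\cdot\hat\mu)^2}{\operatorname{Var}(a\cdot\hat\mu)} . \tag{16}
$$

Bounds of this kind add if they involve disjoint sets of independent observables. Table II applies (16) to the four constraints (15), with $y_D=\hat w_D-\hat g_D/8$ and its error $s_D$. The last column is the $\chi^2$ of the SM3, which predicts $g_D=w_D=1$.

**Table II.** Contributions of the four decay modes.

| $D$ | $y_D$ | $s_D$ | $y_D^2/s_D^2$ | $\chi^2_{\rm SM3}$ |
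|---|---|---|---|---|
| $\gamma\gamma$ | 1.132 | 0.1813 | 39.0 | 2.8 |
| $ZZ^*$ | 0.569 | 0.3284 | 3.0 | 1.2 |
| $WW^*$ | 0.987 | 0.1417 | 48.5 | 0.8 |
| $\tau\tau$ | 0.855 | 0.1241 | 47.5 | 2.3 |
| sum | | | 138.0 | 7.1 |

The observed statistic is therefore $T\ge138.0-7.1>130$. At fixed Higgs mass the SM3 is a single point, so (5) applies and gives

$$
p<3\times10^{-30},\qquad Z>11.4 . \tag{17}
$$

This bounds the $p$-value of the likelihood ratio test for *any* model that obeys (15). In particular, it covers the SM4 with any calculation of its decay widths and any invisible width. No single decay mode is essential: dropping any one row of Table II leaves $T>80$.

The exclusion tolerates a large failure of (15). If we assume only $r\ge4$, the four entries $y_D^2/s_D^2$ become 30.1, 1.9, 36.8 and 34.7. For $r\ge2$ they become 15.8, 0.4, 18.2 and 15.0, which still gives $6.4\sigma$. Unknown strong-coupling effects could thus cancel nearly 80% of the fourth-generation amplitude without bringing the significance down to that of [2].

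The same margin covers a change of acceptance. The experiments assume SM3 kinematics, whereas heavy quarks harden the transverse momentum spectrum in gluon fusion. If this adds $\eta g_D$ to the fitted $w_D$, then $1/r$ is replaced by $1/r+\eta$. The result for $r\geq2$ covers all $\eta\le3/8$.

We next impose the decay amplitudes at leading order in $1/N$, keeping the total width free. By (8) and (14), $g_{WW}=g_{ZZ}=u^2g_{\tau\tau}$. Inserting the same couplings into the one-loop diphoton amplitude [14] gives

$$
\frac{g_{\gamma\gamma}}{g_{WW}}=\left(\frac{8.32-A_\gamma/u}{6.54}\right)^2,\qquad 5.3\le A_\gamma\le5.8 . \tag{18}
$$

The term $A_\gamma$ is the sum of the fermion loops, and its range covers all new charged fermion masses above 100 GeV. There are two cases.

For $0.51\le u\le1$, Eq. (18) gives $g_{\gamma\gamma}\le g_{WW}/4$. Together with (15), this makes

$$
150\big(g_{\gamma\gamma}-\tfrac14g_{WW}\big)+38\big(w_{\gamma\gamma}-\tfrac1{32}g_{WW}\big)+48\big(w_{WW}-\tfrac18g_{WW}\big)
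$$

non-positive. Its measured value is 217.1 with variance 224.2, so (16) contributes at least 210. The $ZZ^*$ and $\tau\tau$ rows of Table II add 50.5.

For $|u|\le0.51$, we have $g_{WW},g_{ZZ}\le0.27g_{\tau\tau}$ and $w_D\le0.04g_D$. Now

$$
85(g_{WW}-0.27g_{\tau\tau})+65(g_{ZZ}-0.27g_{\tau\tau})+55(w_{WW}-0.011g_{\tau\tau})+60(w_{\tau\tau}-0.04g_{\tau\tau})
$$

is non-positive. Its measured value is 229.2 with variance below 236, so it contributes at least 222. The $\gamma\gamma$ row of Table II adds 39.0.

In both cases $\chi^2_{\rm SM4}\ge260$. Hence $T>250$ and $Z>15.8$.

In [1] the electroweak precision observables (EWPOs) weakened the exclusion at the observed Higgs mass. Their effect can be bounded without a fit. At best the SM4 describes them perfectly, which lowers $T$ by the electroweak $\chi^2$ of the SM3. That $\chi^2$ was found to be 18.6 in [21], and we allow 25. Linearising the SM3 predictions in $M_Z$, $m_t$, $\alpha_s$ and $\Delta\alpha_{\rm had}^{(5)}$ gives $k=4$. For arbitrary decays, Eq. (4) then yields $p\le P(\chi_5^2\ge105)<5\times10^{-21}$. Table III collects the results.

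**Table III.** Lower bounds on the test statistic and on the significance.

| Assumption on the SM4 | Data | $T$ | $Z$ |
|---|---|---|---|
| $r\ge8$, arbitrary decays | Higgs | 130 | 11.4 |
| $r\ge8$, arbitrary decays | Higgs + EWPOs | 105 | 9.3 |
| $r\ge4$, arbitrary decays | Higgs | 96 | 9.7 |
| $r\ge2$, arbitrary decays | Higgs | 42 | 6.4 |
| large-$N$ decays, arbitrary total width | Higgs | 250 | 15.8 |

It remains to examine the neglected correlations. Averaging each VBF row of Table I gives $1.14\pm0.12$, $0.81\pm0.13$ and $1.21\pm0.24$. The full likelihood fits of the collaborations give $1.10^{+0.13}_{-0.12}$, $0.80\pm0.12$ and $1.18^{+0.25}_{-0.23}$ [14]. This agreement suggests that the correlations matter little. Two bounds hold without relying on it.

First, under (15) the statistic $S=\sum_Dy_D/s_D^2$ has non-positive mean for any correlations. Its measured value is 144.4. Its variance is at most $154.4\,\lambda$, where $\lambda$ is the largest eigenvalue of the correlation matrix of the 33 inputs. A test based on $S$ therefore gives

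$$
Z\ge11.6/\sqrt\lambda . \tag{19}
$$

Second, allow arbitrary correlations within each of the three data sets, and assume only that the sets are independent of each other. From each set take the VBF–ggF pair with the smallest error: $WW^*$ for ATLAS, $\tau\tau$ for CMS and $WW^*$ for Run 1. The values of $\hat w-\hat g/8$ are 0.988, 0.778 and 1.095. Their errors, added linearly, are 0.206, 0.196 and 0.421. The weighted mean lies $6.6$ standard deviations or more above zero, so even this worst case exceeds the earlier result.

Updated combinations of the Run 2 data have recently appeared [22,23]. In pb, ATLAS [22] now finds $46.7\pm2.9$, $3.6\pm0.4$ and $1.17\pm0.19$ for ggF, VBF and $WH$, against SM3 values of 44.8, 3.50 and 1.216. These numbers alone violate (15) by about nine standard deviations. They assume SM3 branching fractions, so we use them only as a cross-check.

Finally, the conversion of $T$ into a $p$-value hardly depends on Gaussian tails. For any likelihood $L$ and a simple SM3 hypothesis, $T\le2\ln(L_3/L_\mu)$ and $E_\mu[L_3/L_\mu]\le1$. Markov's inequality gives the well-known bound $p\le e^{-T/2}$ [9,11], which is still $11\sigma$ at $T=130$. The value of $T$ itself does rest on the Gaussian approximation. For counting errors this approximation understates the penalty for predicting too few events: for $n$ observed and $\nu\le n$ expected events, $2[\nu-n+n\ln(n/\nu)]\ge(n-\nu)^2/n$. The far tails of the systematic errors can be assessed only with the full experimental likelihoods.

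## Conclusions

A sequential fourth generation enhances gluon fusion relative to weak-boson production by a factor of at least 8. Heavy-fermion corrections only increase this factor, both at first order and at large $N$, for any quark mixing. Combined with the closed-form bound (4), this excludes the SM4 at more than $11\sigma$ whatever the Higgs boson decays into. With the large-$N$ decay amplitudes the significance exceeds $15\sigma$. The corresponding figures in [1] and [2], which needed calculated decay widths and simulated $p$-values, were $3.1\sigma$ and $5.3\sigma$.

These significances refer to a Gaussian model of the published measurements. The bound $r\ge8$ is not a non-perturbative theorem for three colours, and cutoff effects become important as $X$ approaches $3/2$. However, $r\ge2$ is enough for an exclusion above $6\sigma$. A Majorana neutrino would change the term $x_{\nu_4}$ in (7) but not $r_0$, and the first four rows of Table III apply to it as they stand, under the stated bounds on $r$. Extended Higgs sectors in which the $t'$ and $b'$ loops cancel [24] have $r\approx1$ and require other observables [25].
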